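# Pseudolocality without completeness, under a scale-critical lower curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend M. Simon's local smoothing theorem for two-dimensional Ricci flow to all dimensions. The flow need not be complete or have bounded curvature. The pointwise lower bound on the initial curvature is replaced by smallness of its negative part in a scale-invariant Morrey norm. Along the way we prove Perelman's pseudolocality theorem for incomplete flows, using a truncated entropy with a confining potential.

## 1. Introduction

Manifolds are connected and without boundary. Ricci flows are smooth on $M^n\times[0,T]$, $n\ge2$, and are **not** assumed complete. We write $d_t$, $B_t(x,r)$ and $|U|_t$ for distance, open balls and volume at time $t$. Also $R$ is the scalar curvature, $\omega_n$ is the volume of the Euclidean unit ball, and $\Box=\partial_t-\Delta$.

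Let $\mathcal C$ be one of the following cones of curvature operators: nonnegative, 2-nonnegative, weakly PIC2 or weakly PIC1. The last is the largest. For $n=3$ it means $\mathrm{Ric}\ge0$, and for $n=2$ we take $\mathcal C=\{R\ge0\}$. With $\mathrm I$ the curvature operator of the unit sphere, put
$$\ell=\min\{a\ge0:\ \mathrm{Rm}+a\,\mathrm I\in\mathcal C\}.$$
Then $\mathrm{Ric}\ge-(n-1)\ell$.

### Previous results

Simon [S, Theorem 1.1] considered complete two-dimensional flows of possibly unbounded curvature. He proved that lower bounds for curvature and volume on an initial ball persist on a smaller ball, and that they imply $|\mathrm{Rm}|\le C/t$ there. In dimension three he had to assume the $C/t$ bound. The strongest later results that I know are the following.

* Simon and Topping [ST] proved the three-dimensional theorem under a pointwise lower Ricci bound, for complete flows of bounded curvature. They asked whether Perelman's pseudolocality theorem [P1, §10] extends to an arbitrary isoperimetric constant.
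* Bamler, Cabezas-Rivas and Wilking [BCW] and Lai [La] treated pointwise bounds on $\ell$ in all dimensions. Their estimates concern complete flows of bounded curvature, or particular flows that they construct. Cheng [C1] likewise constructs a particular local flow satisfying pseudolocality estimates.
* Lee [Le] constructed flows under a Kato-type lower curvature bound. There are also results under two-sided smallness of $\|\mathrm{Rm}\|_{L^{n/2}}$; see [CCL], [CM] and the references there.
* Huang and Peng [HP1, HP2] recently removed the bounded curvature assumption from the pseudolocality theorems of Perelman and Wang [W], for **complete** flows. Since [ST] uses bounded curvature only through pseudolocality, I regard the theorem of [ST] as known for all complete flows.

### New results

Fix $p\in(1,2)$. Call a ball $B=B(x,s)$ **$(\Lambda,\varepsilon)$-good** if
$$\|\varphi\|_{L^{n/(n-1)}}\le\Lambda\|\nabla\varphi\|_{L^1}\quad\text{for all }\varphi\in \mathrm{Lip}_c(B),\tag{H1}$$
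$$|B|\le\Lambda s^n,\tag{H2}$$
$$\int_B\ell^p\le\varepsilon^ps^{n-2p}.\tag{H3}$$
These conditions are scale invariant. Condition (H1) is an isoperimetric inequality with an arbitrary constant. A *sub-ball* of $B(x_0,r)$ is a ball $B(x,s)$ with $d(x_0,x)+s\le r$.

**Theorem A.** *For every $\Lambda\ge1$ there are positive constants $A=A(n,\Lambda)$, $\varepsilon=\varepsilon(n,p,\Lambda)$ and $L=L(n,p,\Lambda)$ with the following property. Let $g(t)$ be a Ricci flow with $B_t(x_0,r)\Subset M$ for all $t\in[0,T]$. Suppose that, for $g(0)$, every sub-ball of $B_0(x_0,r)$ of radius at most $r_0$ is $(\Lambda,\varepsilon)$-good. Then*
$$|\mathrm{Rm}|(x,t)\le A/t,\qquad |B_t(x,\sqrt t)|_t\ge t^{n/2}/A\tag{1.1}$$
*whenever $0<t\le\min\{T,r_0^2/L^2\}$ and $x\in B_t(x_0,r-L\sqrt t)$.*

For $n\ge3$ and $p=3/2$, condition (H3) follows from (H2) and smallness of $\|\ell\|_{L^{n/2}}$. The case of a pointwise bound gives the following statement, which contains the main theorems of [S] and [ST].

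**Corollary B.** *Given $N\ge1$, $v_0>0$ and $\sigma\in(0,1)$, there are $\delta,C>0$, depending only on these and $n$, with the following property. Suppose $B_t(x_0,r)\Subset M$ for all $t\in[0,T]$, $|B_0(x_0,r)|_0\ge v_0r^n$, and $\ell(\cdot,0)\le Nr^{-2}$ on $B_0(x_0,r)$. Then, for $0<t\le\min\{T,\delta r^2\}$, the ball $B_t(x_0,(1-\sigma)r)$ has volume at least $r^n/C$, and on it*
$$|\mathrm{Rm}|\le \frac Ct,\qquad \ell\le \frac C{r^{2}},\qquad R\ge-\sup_{B_0(x_0,r)}R_-(\cdot,0)-\frac{Ct}{r^{4}}.$$

The proof of Theorem A uses part (a) of the next theorem.

**Theorem C.** *Suppose $B_t(x_0,r)\Subset M$ for all $t\in[0,T]$. Suppose that at time $0$ we have $R\ge-r^{-2}$ on $B_0(x_0,r)$ and*
$$\|\nabla\varphi\|_{L^1}\ge n(\theta\omega_n)^{1/n}\|\varphi\|_{L^{n/(n-1)}}\quad\text{for all }\varphi\in\mathrm{Lip}_c(B_0(x_0,r)).\tag{1.2}$$

*(a) For each $\alpha\in(0,1]$ there is $\delta=\delta(n,\alpha)>0$ such that, if $\theta\ge1-\delta$, then*
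$$|\mathrm{Rm}|\le\alpha/t\quad\text{on }B_t(x_0,r/4),\qquad 0<t\le\min\{T,\delta r^2\}.\tag{1.3}$$
*For these $t$ we also have $|B_t(x_0,\sqrt t)|_t\ge\kappa t^{n/2}$, where $\kappa=\kappa(n)>0$.*

*(b) If $n=3$ and $\theta>2/e$, then (1.3) holds with some $\alpha(\theta)<\infty$ and $\delta(\theta)>0$.*

Thus there are two advances. First, completeness is replaced by relative compactness of the balls under consideration. Some such assumption is necessary, since incomplete flows from a flat disc can collapse arbitrarily fast [ST, §2]. Second, Theorem A for $n\ge3$ and Theorem C(b) are, to my knowledge, new even on closed manifolds. They give partial positive answers to the question of Simon and Topping.

Section 8 gives examples outside the earlier hypotheses and shows that $\varepsilon$ must be small. I do not claim that $2/e$ is optimal. Nor do I recover the version in [HP2] that has no scalar curvature hypothesis.

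## 2. Known tools

A *test function* is a compactly supported Lipschitz function $w$ with $\int w^2=1$. Given $\tau>0$, define $f$ by $w^2=(4\pi\tau)^{-n/2}e^{-f}$, and set
$$\mathcal W(g,w,\tau)=\int\big[\tau(4|\nabla w|^2+Rw^2)+fw^2\big]dV-n .$$
Let $\mathcal W^Y\ge\mathcal W$ be the same expression with $f$ replaced by $\max\{f,-Y\}$.

We freely use Bishop–Gromov comparison, Shi's local estimates, the Cheeger–Gromov–Taylor injectivity radius estimate and the local form of Hamilton's compactness theorem. We also use the following facts.

**(T1) Distances** ([P1, Lemma 8.3], [ST, §3]). Let $B_t(x,r)\Subset M$ for all $t\in[0,T]$. Metrics at nearby times are almost equal on compact sets. Hence, for $r'<r$, the set $\{(y,t):d_t(x,y)\le r'\}$ is compact and $d_t(x,y)$ is Lipschitz on it.

If $|\mathrm{Rm}|\le K$ on a ball $B_t(x,r')$ containing $y$, then $\partial_td_t(x,y)\ge-c_n\sqrt K$. Moreover there is $\beta=\beta(n,A)\ge2$ with the following two properties.

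* If $|\mathrm{Rm}|\le A/t$ on $B_t(x,\sqrt t)$, then $\Box(d_t(x,\cdot)+\beta\sqrt t)\ge0$ in the barrier sense where $\sqrt t<d_t(x,\cdot)<r$.
* We have
$$d_s(x,y)\le d_t(x,y)+\beta(\sqrt t-\sqrt s)\qquad(0\le s\le t),\tag{2.1}$$
provided that, for each $s\in(0,t]$, the bound $|\mathrm{Rm}|\le A/s$ holds on a relatively compact ball about $x$ whose radius exceeds the right side by a fixed positive amount.

**(T2)** [BCW, §2]. In the barrier sense, $\Box\ell\le R\ell+c_n\ell^2$. For $n=2$ this follows from $\Box R=R^2$.

**(T3)** ([BCW], restated in [La, Lemma 3.3]; for $n\le3$ see [P1, 11.4]). A complete nonflat ancient flow with bounded curvature and $\mathrm{Rm}\in\mathcal C$ has zero asymptotic volume ratio.

**(T4)** [CC, Theorem 5.9]. Under noncollapsed pointed Gromov–Hausdorff convergence of complete $n$-manifolds with $\mathrm{Ric}\ge0$, volumes of balls converge to the Hausdorff measure $\mathcal H^n$ of the limit balls.

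**(T5)** If (1.2) and $R\ge-1$ hold on a ball, then $\mathcal W(g,w,\tau)\ge\log\theta-\tau$ for all test functions in it. This is Schwarz symmetrization followed by the Euclidean logarithmic Sobolev inequality at scale $\theta^{2/n}\tau$, as in [P1, §10.1].

**(T6)** ([W]; see also [C1, C2]). A complete manifold of bounded curvature with $\mathcal W\ge0$ for all test functions and all $\tau>0$ is Euclidean.

**(T7)** ([P1, 11.2], [P2, §1], and Hamilton–Ivey pinching). Consider a complete, noncompact, nonflat three-dimensional ancient flow of bounded curvature that is noncollapsed at all scales. Some sequence of pointed rescalings of its time slices converges smoothly to the round $S^2\times\mathbb R$ or to a $\mathbb Z_2$-quotient of it.

## 3. A local entropy inequality

We localize Perelman's entropy by adding a potential that blows up inside the ball. Truncating $f$ gives a uniform bound on the potential along minimizers. The truncation destroys monotonicity, but the Euler–Lagrange equation shows that the loss is recovered if the potential grows like $\tau^{-1/2}$.

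**Proposition 3.1.** *For $A>0$ there are $\delta_0(n,A)>0$ and $C(n)$ with the following property. Let $0<\delta\le\delta_0$, $Y=1/(2\delta)$, $\tau_1>0$, $T+\tau_1\le\delta^2$ and $\mu\in[-1,0]$. Suppose that*

* *$B_t(x_0,1)\Subset M$ for $t\in[0,T]$, and $|\mathrm{Rm}|\le A/t$ on $B_t(x_0,\sqrt t)$ for $t\in(0,T]$;*
* *$R(\cdot,0)\ge-1$ on $B_0(x_0,1)$, and $\mathcal W(g(0),w,T+\tau_1)\ge\mu$ for all test functions in $B_0(x_0,1)$.*

*Then $\mathcal W^Y(g(T),w,\tau_1)\ge\mu-C\delta$ for all test functions in $B_T(x_0,1/2)$.*

*Proof.* In this proof $C$ depends only on $n$. Take $\delta_0$ small, and in particular $(1+\beta)\delta_0<1/8$. Put $\tau=T+\tau_1-t$ and $\varrho=d_t(x_0,\cdot)+\beta\sqrt t$.

**Step 1: the potential.** Fix a smooth nondecreasing $\phi:[0,\frac34)\to[1,\infty)$ that equals $1$ on $[0,\frac58]$ and equals $(\frac34-s)^{-2}$ near $\frac34$. Then $\phi''\le C\phi^2$ and $(\phi')^2\le C\phi^3$. Set $\Phi_\infty=\phi(\varrho)$ on $\{\varrho<\frac34\}$, and $\Phi_\infty=\infty$ elsewhere. By (T1), $\Box\Phi_\infty\ge-C\Phi_\infty^2$ in the barrier sense on $\{\varrho<\frac34\}$.

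As in Chen [Ch], we have $R>-K\Phi_\infty$ for a large $K(n)$. Indeed, $R+K\Phi_\infty$ is positive at $t=0$ and near $\{\varrho=\frac34\}$. At a first zero we would have $0\ge(\frac2nK^2-CK)\Phi_\infty^2$, which is false.

Choose a compact connected smooth domain whose interior contains all the sets $\{d_t(x_0,\cdot)\le\frac78\}$. Embed it in a closed connected manifold $\hat M$, for instance by doubling. Extend $g(t)$ from a neighbourhood of these sets to a smooth family of metrics on $\hat M$. Then
$$\partial_tg=-2\mathrm{Ric}+E,$$
where $E$ vanishes wherever $\Phi_\infty<\infty$.

Let $\vartheta$ be smooth, concave and nondecreasing, with $\vartheta(s)=s$ for $s\le1$ and $\vartheta$ constant on $[2,\infty]$. For $k\ge1$ put $\Phi=k\vartheta(\Phi_\infty/k)$. Then $\Phi\ge\min\{\Phi_\infty,k\}$. The function $\Phi$ is locally constant where $\Phi_\infty>2k$, and $\Phi_\infty\le2\Phi$ elsewhere. Since $R$ and $E$ are bounded on $\hat M\times[0,T]$, for all large $k$ we have on $\hat M$
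$$\Box\Phi\ge-C\Phi^2,\quad|\nabla\Phi|^2\le C\Phi^3,\quad R\ge-C\Phi,\quad|E|^2+|\operatorname{tr}E|\le\Phi.\tag{3.1}$$
Define $V=\tau^{-1/2}(\Phi-1)\ge0$. In the barrier sense,
$$\Box V\ge P:=\frac V{2\tau}-C\tau^{-1/2}\Phi^2.\tag{3.2}$$

**Step 2: the functional.** Choose a smooth $\chi$ with $0\le\chi'\le1$, such that $\chi(s)=s$ for $s\ge-Y$ and $\chi$ is constant for $s\le-Y-1$. Then
$$\max\{s,-Y-1\}\le\chi(s)\le\max\{s,-Y\}.$$
For $w\in H^1(\hat M)$ with $\int w^2dV_t=1$, set
$$J_t(w)=\int_{\hat M}\big[4\tau|\nabla w|^2+(\tau R+V+\chi(f))w^2\big]dV_t-n,\qquad m(t)=\inf_w J_t(w).$$

The function $w\mapsto w^2\chi(f)$ is $C^1$, and its derivative grows at most linearly. The direct method therefore gives a minimizer $w\ge0$. Minimizers are bounded in $H^1$ uniformly in $t$, so $m$ is continuous.

Write $\langle F\rangle=\int Fw^2dV$. The Euler–Lagrange equation is
$$-4\tau\Delta w+\big(\tau R+V+\chi(f)-\chi'(f)\big)w=\lambda w,\qquad\lambda=m+n-\langle\chi'(f)\rangle.\tag{3.3}$$
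Since $V$ is Lipschitz, $w\in C^{2,\gamma}$. Also $\Delta w\le \mathrm{const}\cdot w(1+|\log w|)$, so $w>0$ by the strong maximum principle for logarithmic nonlinearities [Ro].

In Steps 3 and 4 we fix $t\in(0,T]$ with $1-Y\le m(t)\le0$, and a minimizer $w$ at that time.

**Step 3: two consequences of (3.3).** Multiply (3.3) by $\Phi w$ and integrate. We have
$$4\Phi|\nabla w|^2+4w\nabla w\cdot\nabla\Phi\ge-w^2|\nabla\Phi|^2/\Phi.$$
Together with (3.1), this gives
$$\tau^{-1/2}\langle\Phi^2-\Phi\rangle\le C\tau\langle\Phi^2\rangle+(n+Y+2)\langle\Phi\rangle.$$
For small $\delta_0$ we have $C\tau^{3/2}\le\frac12$ and $\sqrt\tau(n+Y+2)\le1$. Thus $\frac12\langle\Phi^2\rangle\le2\langle\Phi\rangle\le2\langle\Phi^2\rangle^{1/2}$, and so
$$\langle\Phi^2\rangle\le16.\tag{3.4}$$

Next let $S=\mathrm{Ric}+\nabla^2f-g/(2\tau)$. Since $-4\Delta w/w=2\Delta f-|\nabla f|^2$, equation (3.3) reads
$$2\tau\operatorname{tr}S=\lambda-n+\tau|\nabla f|^2+\tau R-V-\chi(f)+\chi'(f).$$
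Where $\chi'(f)<1$ we have $\chi(f)\le-Y$. Also $\lambda-n\ge m-1\ge-Y$. At such points, therefore, $2\tau\operatorname{tr}S\ge\tau R-V$. It follows that everywhere
$$(1-\chi'(f))\operatorname{tr}S\ge-\frac V{2\tau}-C\Phi.\tag{3.5}$$

**Step 4: the derivative of $m$.** For $s\le t$, solve
$$\partial_su=-\Delta u+(R-\tfrac12\operatorname{tr}E)u,\qquad u(t)=w^2$$
on $\hat M$. The solution is positive, has mass one, is smooth for $s<t$, and tends to $w^2$ in $C^2$ as $s\uparrow t$. Define $f$, $S$ and $\langle\cdot\rangle$ at time $s$ using $u(s)$. Then
$$\partial_sf=-\Delta f+|\nabla f|^2-R+\frac n{2\tau}+\frac12\operatorname{tr}E.$$
Perelman's first variation and monotonicity formulas [P1, §§1.1, 3.1] give
$$\frac d{ds}\big\langle\tau(|\nabla f|^2+R)+f\big\rangle=\big\langle2\tau|S|^2-\tau E\cdot S\big\rangle\ge-\frac\tau8\langle|E|^2\rangle .$$

For smooth $F$ we have $\frac d{ds}\langle F\rangle=\langle\Box F\rangle$. Apply this to $F=\psi(f)$, where $\psi=\chi-\mathrm{id}$. Integration by parts gives $\langle\psi''|\nabla f|^2\rangle=\langle\psi'(|\nabla f|^2-\Delta f)\rangle$, and hence
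$$\frac d{ds}\langle\chi(f)-f\rangle=\big\langle(1-\chi'(f))(\operatorname{tr}S-\tfrac12\operatorname{tr}E)\big\rangle.$$

Finally, for $0<s<t$, compare $V$ with the solution of $\Box\tilde V=P$, $\tilde V(s)=V(s)$. By (3.2), $V(t)\ge\tilde V(t)$. Hence $\langle V\rangle|_s^t\ge\int_s^t\langle P\rangle$.

Adding these three contributions and using (3.1), we obtain
$$m(t)-m(s)\ge J_t(w)-J_s\big(\sqrt{u(s)}\big)\ge\int_s^t\Big\langle(1-\chi'(f))\operatorname{tr}S+\frac V{2\tau}-C\tau^{-1/2}\Phi^2\Big\rangle .$$
The integrand is continuous at time $t$. So (3.4) and (3.5) give a constant $C_1(n)>0$, independent of $k$, such that
$$\liminf_{s\uparrow t}\frac{m(t)-m(s)}{t-s}\ge-C_1\tau(t)^{-1/2}.\tag{3.6}$$

**Step 5: conclusion.** We claim that $\liminf_{k\to\infty}m(0)\ge\mu$. Consider a sequence $k\to\infty$ along which $m(0)\le0$. The minimizers are bounded in $H^1$, and $\int Vw^2$ is bounded. A subsequence converges weakly in $H^1$ and strongly in $L^2$, and the limit $w_\infty$ vanishes outside $B_0(x_0,\frac34)$. Since $V\ge0$ and $\chi(f)\ge f$, along this subsequence
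$$\liminf m(0)\ge\mathcal W(g(0),w_\infty,T+\tau_1)\ge\mu.$$
The last inequality follows by density of test functions. This proves the claim.

Fix $k$ so large that (3.1) holds and $m(0)>\mu-\delta$. Put
$$b(t)=\mu-\delta-2C_1\int_0^t\tau^{-1/2}\ \ge\ \mu-(1+4C_1)\delta.$$
For small $\delta_0$, $b$ takes values in $[1-Y,0]$. A first time at which $m=b$ would contradict (3.6). Hence $m(T)>b(T)$.

On $B_T(x_0,\frac12)$ we have $V=0$. So every test function there satisfies $\mathcal W^Y(g(T),w,\tau_1)\ge J_T(w)\ge m(T)$. ∎

The truncated entropy still detects collapsing.

**Lemma 3.2.** *Suppose $B=B(y,\rho)\Subset M$, $|\mathrm{Rm}|\le4\rho^{-2}$ on $B$, and $\mathcal W^Y(g,w,\rho^2)\ge-2$ for all test functions in $B$. If $Y\ge Y_0(n)$, then $|B|\ge\kappa(n)\rho^n$.*

*Proof.* Take $w=\eta/\|\eta\|_2$, where $0\le\eta\le1$ is a cutoff in $B$ that equals $1$ on $B(y,\rho/2)$ and has $|\nabla\eta|\le4/\rho$. Bishop–Gromov gives $\|\eta\|_2^2\ge|B|/C(n)$. Also
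$$\max\{f,-Y\}\le\max\{\log(|B|\rho^{-n}),-Y\}-\log\eta^2.$$
Therefore $-2\le C(n)+\max\{\log(|B|\rho^{-n}),-Y\}$, which gives the result for large $Y$. ∎

## 4. Proof of Theorem C

Assume $r=1$ and $\theta\le1$, and suppose (1.3) fails. In case (a) take counterexamples with $\theta_i\to1$ and $\alpha_i=\alpha$. In case (b) take $\theta_i=\theta$ and $\alpha_i=i$. Let $T_i$ be the first time at which $t|\mathrm{Rm}|$ reaches $\alpha_i$ on $\{d_t(x_0,\cdot)\le\frac14\}$.

Put $D_i=i\alpha_i$ and $\delta_i=\min\{1/i,\delta_0(n,\alpha_i)\}$. We can choose the counterexamples with $T_i$ as small as we wish, so we arrange that
$$T_i\le\delta_i^2/i,\qquad D_i\sqrt{T_i/\alpha_i}\le1/8.$$
Let $Y_i=1/(2\delta_i)$. For large $i$, (T5) and Proposition 3.1 give
$$\mathcal W^{Y_i}(g_i(t),w,\tau)\ge\log\theta_i-C\delta_i\tag{4.1}$$
for all test functions in $B_t(x_0,\frac12)$, whenever $t\le T_i$ and $t+\tau\le\delta_i^2$.

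**Point picking.** We follow Perelman. Let $(y,s)$ maximize
$$|\mathrm{Rm}|(x,t)\cdot\min\Big\{\frac t{\alpha_i},\ \frac{(\frac38-d_t(x_0,x))^2}{D_i^2}\Big\}$$
over $\{d_t(x_0,x)\le\frac38,\ t\le T_i\}$, and put $Q=|\mathrm{Rm}|(y,s)$. The maximum is at least $1$. Hence $Qs\ge\alpha_i$ and $\frac38-d_s(x_0,y)\ge D_iQ^{-1/2}$. By maximality, $|\mathrm{Rm}|(x,t)\le4Q$ whenever
$$s/2\le t\le s,\qquad d_t(x_0,x)\le d_s(x_0,y)+\tfrac12D_iQ^{-1/2}.$$
By (T1), within this region the distance from $x_0$ increases by at most $c_n\alpha_iQ^{-1/2}$ over a backward time interval of length $\alpha_i/(2Q)$. For large $i$ the region therefore contains
$$B_s(y,\tfrac14D_iQ^{-1/2})\times[s-\alpha_i/(2Q),\,s].$$

**The limit.** For each fixed $\tau>0$, (4.1) applies at scale $\tau/Q$ once $i$ is large. Lemma 3.2 gives noncollapsing at $(y,s)$ at scale $Q^{-1/2}$. After rescaling by $Q$, a subsequence converges to a complete flow with $|\mathrm{Rm}|\le4$ that is nonflat at its final time. In case (b) this flow is ancient.

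Each test function on the limit is bounded, so the truncation at $-Y_i$ is eventually inactive. Hence every time slice of the limit satisfies $\mathcal W\ge\lim\log\theta_i$, for all test functions and all $\tau>0$.

In case (a) this contradicts (T6), which proves (1.3). After decreasing $\delta$, the volume bound follows from (T5), Proposition 3.1 with $\tau_1=t$, and Lemma 3.2.

In case (b), suppose first that the limit is compact. Then $M_i$ is closed for large $i$, and its diameter at time $s$ tends to zero. By (2.1), $M_i\subset B_0(x_0,\frac14)$. Then $\varphi\equiv1$ violates (1.2).

So the limit is noncompact, and it is noncollapsed at all scales by Lemma 3.2. By (T7), the inequality $\mathcal W\ge\log\theta$ passes to $S^2\times\mathbb R$ or to $\mathbb{RP}^2\times\mathbb R$. (The remaining quotient contains arbitrarily long pieces of $S^2\times\mathbb R$.) Normalize so that $R=1$, take $\tau=1$, and let $z$ be the coordinate on $\mathbb R$. On $S^2\times\mathbb R$, the function $f=z^2/4+\log2$ gives $\mathcal W=\log2-1$. On $\mathbb{RP}^2\times\mathbb R$, the function $f=z^2/4$ gives $\mathcal W=-1$. Cutting these off contradicts $\theta>2/e$. ∎

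## 5. The negative part of the curvature

Say that a flow is **$A$-controlled** at $(x,t)$, $t>0$, if (1.1) holds there. The first lemma is a version of the local maximum principle of Lee and Tam [LT] for moving balls.

**Lemma 5.1.** *Suppose that $B_t(z,3\rho)\Subset M$ and $|\mathrm{Rm}|\le A/t$ on $B_t(z,\sqrt t)$ for $t\le T$, and that $(1+\beta)\sqrt T\le\rho/2$. Let $\varphi,q$ be continuous on $\{d_t(z,\cdot)\le2\rho\}$, with $\varphi,q\le A'/t$ and $\varphi(\cdot,0)\le0$. Suppose $\Box\varphi\le q\varphi$ in the barrier sense wherever $\varphi>0$ and $d_t(z,\cdot)<2\rho$. Then $\varphi\le C(A')\,t\rho^{-4}$ on $B_t(z,\rho)$.*

*Proof.* Scale so that $\rho=1$. Let $\eta$ be smooth and nonincreasing, equal to $1$ on $[0,\frac32]$ and positive exactly on $[0,2)$. Put
$$h=\eta(d_t(z,\cdot)+\beta\sqrt t),\qquad m=A'+1,\qquad b=t^mh^{-2m-2}.$$
By (T1), $\Box b\ge(m/t-C_2h^{-2})b$ on $\{h>0\}$, where $C_2=C_2(m)$. Set $\Gamma=A'C_2^{m+1}$. Wherever $\Gamma b\le A'/t$, we have $C_2h^{-2}\le1/t$, and hence $\Box b\ge qb$.

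Take $K>\sup|q|$ and $\xi>0$. The function $\varphi-\Gamma b-\xi e^{Kt}$ is negative for small $t$ and near $\{h=0\}$. At a first zero we have $0<\Gamma b<\varphi\le A'/t$. So at that point
$$0\le\Box(\varphi-\Gamma b-\xi e^{Kt})\le(q-K)\xi e^{Kt}<0,$$
which is impossible. Letting $\xi\to0$ gives $\varphi\le\Gamma t^m\le\Gamma t$ on $B_t(z,1)$. ∎

The next lemma is a weak local form of the heat kernel bound in [BCW].

**Lemma 5.2.** *There are $L_1$ and $C$, depending on $n$ and $A$, with the following property. Let $D\Subset M$ be a smooth domain. Let $w\ge0$ be continuous on $\overline D\times[0,t]$ and solve $\Box w=Rw$ with zero boundary values. Suppose $\rho\ge L_1\sqrt t$. Suppose also that, for all $s\le t$, $B_s(x,4\rho)\subset D$ and the flow is $A$-controlled on this ball. Then*
$$w(x,t)\le Ct^{-n/2}\int_D\exp\Big(-\frac{\min\{d_0(x,\cdot),\rho\}}{\sqrt t}\Big)\,w(\cdot,0)\,dV_0 .$$

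*Proof.* Scale so that $t=1$. Put $s_k=2^{-k}$ and $\varrho_k=\min\{d_{s_k}(x,\cdot),\rho\}$. For large $L_1$, (2.1) gives
$$\varrho_{k+1}\le\varrho_k+\beta\sqrt{s_k},\qquad B_{s_k}(x,2\rho)\subset B_s(x,3\rho)\quad(s\le s_k).$$
By Shi's estimates and the injectivity radius estimate, the flow has uniformly bounded geometry at scale $\sqrt{s_k}$ on $B_{s_k}(x,\rho+3)\times[s_{k+1},s_k]$.

Mollify $\varrho_k$ at a small multiple of this scale. We obtain a smooth function $\psi_k$, equal to $\rho$ outside $B_{s_k}(x,\rho+1)$, such that for $s\in[s_{k+1},s_k]$
$$|\psi_k-\varrho_k|\le\sqrt{s_k},\qquad|\nabla\psi_k|_{g(s)}\le C,\qquad|\Delta_{g(s)}\psi_k|\le Cs_k^{-1/2}.$$
The term $Rw$ cancels the derivative of the volume form, and the outward normal derivative of $w$ on $\partial D$ is nonpositive. Hence, on this time interval,
$$\frac d{ds}\int_De^{-\psi_k}w\,dV_s\le\int_Dw\,\Delta e^{-\psi_k}\,dV_s\le Cs_k^{-1/2}\int_De^{-\psi_k}w\,dV_s.$$

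Thus $I_k=\int_De^{-\varrho_k}w(\cdot,s_k)\,dV_{s_k}$ satisfies $I_k\le e^{C\sqrt{s_k}}I_{k+1}$. The series $\sum\sqrt{s_k}$ converges, and $I_k$ tends to the integral $I$ in the statement. It follows that $\int_{B_1(x,1)}w\,dV_s\le CI$ for $s\in[\frac12,1]$. The parabolic mean value inequality completes the proof. ∎

**Proposition 5.3.** *There are positive constants $\varepsilon_1,L_1,C$, depending on $n,p,\Lambda,A$, with the following property. Let $\rho\ge L_1\sqrt T$ and $\varepsilon\le\varepsilon_1$. Suppose that, for $t\le T$, $B_t(z,8\rho)\Subset M$ and the flow is $A$-controlled on this ball. Suppose all sub-balls of $B_0(z,8\rho)$ are $(\Lambda,\varepsilon)$-good for $g(0)$. Then on $B_t(z,\rho)$ we have $\ell\le Z+Ct\rho^{-4}$, where $Z\ge0$ satisfies*
$$Z\le C\min\Big\{\frac\varepsilon t,\ \sup_{B_0(z,3\rho)}\ell(\cdot,0)\Big\},\qquad\int_{B_t(z,\rho)}Z\,dV_t\le C\varepsilon\rho^{n-2}.$$

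*Proof.* We construct a supersolution for (T2), in the spirit of the supersolution method for semilinear heat equations [RS].

Choose a smooth domain $D\Subset M$ containing every $B_t(z,7\rho)$. Choose a cutoff $0\le\zeta\le1$ that is supported in $B_0(z,3\rho)$ and equals $1$ on $B_0(z,2\rho)$. Write $\ell_0=\ell(\cdot,0)$. Let $a,u,w$ be the Dirichlet solutions of $(\Box-R)(\cdot)=0$ on $D$ with initial data $\zeta$, $\zeta\ell_0$ and $\zeta\ell_0^p$, respectively. Hölder's inequality for the positive solution operator gives $u\le w^{1/p}a^{1-1/p}$.

Let $x\in B_t(z,2\rho)$. By (2.1), $B_s(x,4\rho)\subset B_s(z,7\rho)$ for $s\le t$, so Lemma 5.2 applies. Split its integral into annuli of width $\sqrt t$ and use (H3):
$$w(x,t)\le C\varepsilon^pt^{-n/2}\Big[\sum_{0\le j<\rho/\sqrt t}e^{-j}\big((j+1)\sqrt t\big)^{n-2p}+e^{-\rho/\sqrt t}(3\rho)^{n-2p}\Big]\le C\varepsilon^pt^{-p}.$$
In the same way, (H2) gives $a(x,t)\le C$.

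Set $Z=u+t^{p-1}w$. On $B_t(z,2\rho)$ we have $Z\le Cw^{1/p}$. Therefore
$$c_nZ^2\le C(t^pw)^{2/p-1}\,t^{p-2}w\le C\varepsilon^{2-p}t^{p-2}w\le(p-1)t^{p-2}w=(\Box-R)Z,$$
provided $\varepsilon_1$ is small. By (T2), the function $\varphi=\ell-Z$ satisfies $\Box\varphi\le(R+2c_n\ell)\varphi$ where it is positive. Lemma 5.1 now gives $\ell\le Z+Ct\rho^{-4}$.

The pointwise bounds on $Z$ follow from $Z\le Cw^{1/p}$, the bound on $w$ above, and $w\le a\sup_{B_0(z,3\rho)}\ell_0^p$. The integrals of $u$ and $w$ over $D$ are nonincreasing in time. By (H2), (H3) and Hölder's inequality,
$$\int_DZ\,dV_t\le\int\zeta\ell_0\,dV_0+\rho^{2p-2}\int\zeta\ell_0^p\,dV_0\le C\varepsilon\rho^{n-2}.\qquad∎$$

## 6. Improving the curvature bound

**Lemma 6.1.** *Let $g(t)$, $t\in[\frac12,1]$, be a complete flow of bounded curvature with $\mathrm{Rm}\in\mathcal C$. Suppose $|B_t(x,s)|_t\ge vs^n$ for all $x,s,t$, where $v>0$. Then $|\mathrm{Rm}|(\cdot,1)\le C_*(n,v)$.*

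*Proof.* Otherwise there is a sequence of such flows with $\sup(t-\frac12)|\mathrm{Rm}|\to\infty$. Rescale by the curvature at points where this quantity is at least half its supremum. A subsequence converges to a complete nonflat ancient flow with $|\mathrm{Rm}|\le4$, $\mathrm{Rm}\in\mathcal C$ and Euclidean volume growth. This contradicts (T3). ∎

The essential feature of the next proposition is that $A_0$ does not depend on $A$.

**Proposition 6.2.** *There is $A_0=A_0(n,\Lambda)$ with the following property. For every $A$ there are $L_2\ge2$ and $\varepsilon_2>0$, depending on $n,p,\Lambda,A$, such that the following holds. Suppose that, for $t\in[0,1]$, $B_t(z,L_2)\Subset M$ and the flow is $A$-controlled on this ball. Suppose all sub-balls of $B_0(z,L_2)$ are $(\Lambda,\varepsilon_2)$-good for $g(0)$. Then*
$$|\mathrm{Rm}|(\cdot,1)\le A_0\ \text{ on }B_1(z,1),\qquad|B_1(z,1)|_1\ge1/A_0.\tag{6.1}$$

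*Proof.* Fix $A$. Consider any sequence $(M_i,g_i(t),z_i)$ satisfying the hypotheses with $L_2=8i$ and $\varepsilon_2=i^{-n}$. By (2.1) and Hamilton's compactness theorem, a subsequence converges on $[\frac12,1]$ to a complete $A$-controlled flow $(M_\infty,g_\infty(t),o)$. Proposition 5.3 with $\rho=i$ shows that the limit has $\mathrm{Rm}\in\mathcal C$. In particular it has $\mathrm{Ric}\ge0$.

We will prove that, for each $\tau\in[\frac12,1]$,
$$\nu:=\lim_{s\to\infty}s^{-n}|B_\tau(o,s)|_\tau\ \ge\ v:=c(n)\Lambda^{-2n}.\tag{6.2}$$
This suffices. Indeed, Bishop–Gromov and Lemma 6.1 then give (6.1) for large $i$ in the subsequence, with $A_0=2\max\{C_*(n,v),1/v\}$. So there can be no sequence of counterexamples.

Fix $\tau$. In $(M_\infty,g_\infty(\tau))$ write $\mathcal V(s)=|B(o,s)|$ and $\Sigma_s=\{d(o,\cdot)=s\}$.

**Step 1: a covering inequality.** We claim that if finitely many balls $B(y_j,r_j)$ with $r_j\ge\beta$ cover $\Sigma_s$, then
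$$\mathcal V(s)^{(n-1)/n}\le3^n\Lambda^2\sum_jr_j^{n-1}.\tag{6.3}$$

Let $U_i=B_\tau(z_i,s)\subset M_i$. For large $i$, (2.1) gives $U_i\subset B_t(z_i,i)$ for all $t\le\tau$. By Proposition 5.3,
$$\frac d{dt}|U_i|_t\le n(n-1)\int_{U_i}\ell\,dV_t\le Ci^{-2}+Ci^{-4}|U_i|_t .$$
Hence $\liminf_i|U_i|_0\ge\lim_i|U_i|_\tau=\mathcal V(s)$.

Choose points $y_{ji}\in M_i$ converging to $y_j$. For large $i$ the balls $B_\tau(y_{ji},r_j)$ cover $\partial U_i$. By (2.1) they are contained in the balls $B_0(y_{ji},2r_j)$. Define
$$\varphi_j=\min\{1,(3-d_0(y_{ji},\cdot)/r_j)_+\},\qquad\varphi=\max\{\mathbf 1_{U_i},\varphi_1,\varphi_2,\dots\}.$$
The function $\varphi$ equals $1$ near $\partial U_i$. It is therefore Lipschitz, with compact support in $B_0(z_i,8i)$. Now (H1) and (H2) give
$$|U_i|_0^{(n-1)/n}\le\Lambda\sum_j\int|\nabla\varphi_j|\,dV_0\le\Lambda^2\sum_jr_j^{-1}(3r_j)^n.$$
This proves (6.3).

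**Step 2: $\nu>0$.** For $s\ge2\beta$, take a maximal $\beta$-separated subset of $\Sigma_s$, with $k$ points. The balls of radius $\beta/2$ about these points are disjoint, and each has volume at least $c(n,A)>0$. By Bishop–Gromov,
$$c(n,A)\,k\le\mathcal V(s+\beta)-\mathcal V(s-\beta)\le C(n)\beta\,\mathcal V(s)/s.$$
The balls of radius $\beta$ about these points cover $\Sigma_s$. So (6.3) yields $\mathcal V(s)^{(n-1)/n}\le C(n,\Lambda,A)\mathcal V(s)/s$. Hence $\nu>0$.

**Step 3: removing the dependence on $A$.** Choose $s_k\to\infty$ such that $(M_\infty,s_k^{-1}d_\tau,o)$ converges to a proper metric space $(X,d,o)$. By Step 2 and (T4), $\mathcal H^n(B_X(o,3))=3^n\nu>0$. By the definition of Hausdorff measure, the compact set $\overline{B}_X(o,2)$ is covered by finitely many open balls $B(y_j,\rho_j)$ with $\sum\rho_j^n\le C(n)\nu$.

Let $J(\lambda)=\{j:|d(o,y_j)-\lambda|<\rho_j\}$. Then
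$$\int_1^2\sum_{j\in J(\lambda)}\rho_j^{n-1}\,d\lambda\le2\sum_j\rho_j^n.$$
So some $\lambda\in[1,2]$ satisfies $\sum_{J(\lambda)}\rho_j^{n-1}\le C(n)\nu$. The balls indexed by $J(\lambda)$ cover $\{d(o,\cdot)=\lambda\}\subset X$. For large $k$ it follows that $\Sigma_{\lambda s_k}$ is covered by balls of radii $\rho_js_k\ge\beta$, $j\in J(\lambda)$.

Since $\mathcal V(\lambda s_k)\ge\nu s_k^n$, inequality (6.3) gives $\nu^{(n-1)/n}\le C(n)\Lambda^2\nu$. As $\nu>0$, this proves (6.2). ∎

## 7. Proofs of Theorem A and Corollary B

### Proof of Theorem A

We use the first-failure scheme of [ST].

**Constants.** Take $A_0$ from Proposition 6.2. There is $r_1=r_1(n,A_0)\in(0,1)$ such that (6.1) implies the initial hypotheses of Theorem C(a), with $\alpha=1$, on $B_1(z,r_1)$. This follows from the injectivity radius estimate and comparison with the Euclidean metric in normal coordinates. Put $\gamma=\delta(n,1)r_1^2$, and fix
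$$A>\max\Big\{\frac1{\omega_n},\ \frac{1+\gamma}\gamma,\ \frac1\kappa\Big(\frac{1+\gamma}\gamma\Big)^{n/2}\Big\}.$$
For this $A$, take $L_2$ and $\varepsilon=\varepsilon_2$ from Proposition 6.2. With $\beta=\beta(n,2A)$, choose $L\ge L_2$ such that $(L-\beta)(\sqrt{1+\gamma}-1)\ge L_2$.

**First failure.** Fix $r'<r$. On the compact set
$$\Omega=\{(x,t):\ 0\le t\le\min\{T,r_0^2/L^2\},\ \ d_t(x_0,x)\le r'-L\sqrt t\}$$
consider the function
$$\Theta(x,t)=\max\big\{t|\mathrm{Rm}|(x,t),\ t^{n/2}/|B_t(x,\sqrt t)|_t\big\}.$$
It extends continuously to $t=0$, with value $1/\omega_n$. It suffices to prove that $\Theta<A$ on $\Omega$.

Suppose not, and let $(z,t_0)\in\Omega$ be an earliest point with $\Theta\ge A$. By continuity, $\Theta\le A$ on $\Omega\cap\{t\le t_0\}$. Rescale so that $t_0=1+\gamma$.

On a neighbourhood of $\Omega\cap\{t\le t_0\}$ we have $t|\mathrm{Rm}|\le2A$. So (2.1) gives, for $t\le t_0$,
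$$d_t(x_0,z)\le r'-L\sqrt t-(L-\beta)(\sqrt{t_0}-\sqrt t).\tag{7.1}$$
Thus $B_t(z,L_2)\times\{t\}\subset\Omega$ for $t\le1$. Moreover $B_0(z,L_2)$ is a sub-ball of $B_0(x_0,r)$, and $L_2\le r_0$. Proposition 6.2 therefore gives (6.1).

By (7.1), $B_t(z,1)\Subset M$ for $t\in[1,1+\gamma]$. Apply Theorem C(a) to the flow on this time interval, with centre $z$ and radius $r_1$. It gives
$$|\mathrm{Rm}|(z,t_0)\le1/\gamma,\qquad|B_{t_0}(z,\sqrt\gamma)|_{t_0}\ge\kappa\gamma^{n/2}.$$
Hence $\Theta(z,t_0)<A$, a contradiction. ∎

### Proof of Corollary B

Take $r=1$. Constants may depend on $n,N,v_0,\sigma$. Bishop–Gromov comparison along chains of balls gives
$$C^{-1}s^n\le|B_0(x,s)|_0\le Cs^n\qquad\text{for }x\in B_0(x_0,1-\sigma/2),\ s\le\sigma/4.$$
Lower bounds for Ricci curvature and volume on a relatively compact ball give a uniform isoperimetric inequality on a concentric ball of a definite smaller radius ([Cr, Theorem 11]; see [An, §4]). So (H1) and (H2) hold, with a uniform $\Lambda$, on all sufficiently small sub-balls of $B_0(x_0,1-\sigma/2)$.

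On such a ball of radius $s$ we have $\int\ell^p\le CN^ps^n$. So (H3) holds for $s\le r_0$, with a uniform $r_0$, and with $\varepsilon$ small enough for both Theorem A and Proposition 5.3. By Theorem A, the flow is $A$-controlled on $B_t(x_0,1-3\sigma/4)$ for $t\le\delta$.

Fix such a $t$ and a point $z\in B_t(x_0,1-\sigma)$, and put $8\rho=\min\{r_0,\sigma/8\}$. For small $\delta$, (2.1) shows that $B_s(z,8\rho)$ lies in the controlled region for all $s\le t$. Proposition 5.3 gives $\ell(z,t)\le C$. Lemma 5.1, with $\varphi=-R-\sup_{B_0(x_0,1)} R_-(\cdot,0)$ and $q=0$, gives the scalar curvature bound.

Finally we use the local lemma [ST, Lemma 2.3], which holds in every dimension. It says that if $\mathrm{Ric}\ge-C$ and $|\mathrm{Rm}|\le C/t$ on relatively compact balls $B_t(x_0,1-\sigma)$, then a lower volume bound for the initial ball gives a uniform lower volume bound for these balls for a uniform time. This is the remaining assertion. ∎

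## 8. Two examples

In both examples $n=3$ and $\mathcal C=\{\mathrm{Ric}\ge0\}$.

**Data outside the earlier hypotheses.** Let $\bar g$ be a rotationally symmetric metric on $\mathbb R^3$ with nonnegative curvature that equals a sharp cone outside a compact set. Let $d$ be the distance from the origin, and put
$$g=\exp\big(2\eta\sin\log\sqrt{1+d^2}\big)\,\bar g .$$
For small $\eta>0$, the metric $g$ is uniformly bi-Lipschitz to $\bar g$ and satisfies $\ell\le C\eta/(1+d^2)$. So for $p<3/2$ all its balls are $(\Lambda,C\eta)$-good. Theorem A therefore applies uniformly to every rescaling of $g$.

On the other hand, for large $d$,
$$\mathrm{Ric}(\partial_d,\partial_d)=2\eta d^{-2}\big(\sin\log d+o(1)\big).$$
Thus the blow-downs of $g$ have no uniform lower Ricci bound. Both $\int\ell^{3/2}$ and the Kato integral $\int\ell/d$ diverge. The blow-downs are also not almost Euclidean near the origin.

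**Smallness is necessary.** Consider the Schwarzschild metric $(1+|x|^{-1})^4g_{\mathrm{euc}}$ on $\mathbb R^3\setminus\{0\}$. It is complete and scalar flat, with bounded curvature. Each of its two halves is bi-Lipschitz to the exterior of a Euclidean ball, and $\ell\in L^{3/2}$. So for $p\le3/2$ all its balls are $(\Lambda,\varepsilon)$-good for some finite $\Lambda$ and $\varepsilon$.

Its bounded curvature Ricci flow has $R\ge0$ and keeps its symmetries. Hence $\Sigma=\{|x|=1\}$ stays totally geodesic, and
$$\frac d{dt}\operatorname{Area}(\Sigma)=-\int_\Sigma(K_\Sigma+R/2)\le-4\pi .$$
The curvature therefore blows up in finite time, and scaling makes this time arbitrarily small. Thus Theorem A fails for large $\varepsilon$, and Theorem C(b) fails for small $\theta$.
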